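\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Spec}{\operatorname{Spec}}
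\newcommand{\Del}{\operatorname{Del}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title{On coisotropic deformations and local Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bandiera and Manetti that the anchor map produces
unobstructed deformations of a holomorphic coisotropic submanifold. The proof is one induction on
\v{C}ech cochains and uses no homotopical algebra. The same induction gives their theorem on
deformations of Poisson manifolds. Finally we recover their differential graded Lie algebra for the
coisotropic Hilbert functor, without using descent of Deligne groupoids.
\end{abstract}

\maketitle

\section{Introduction}

A closed submanifold $Z$ of a holomorphic Poisson manifold $(X,\pi)$ is coisotropic when the
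functions vanishing on $Z$ form a Lie subalgebra for the Poisson bracket. The normal component of a
Hamiltonian vector field along $Z$ then depends only on the restriction of the Hamiltonian to $Z$.
This gives the anchor map $\pi^{\#}\colon\Omega^1_Z\to\sN_{Z|X}$, which turns holomorphic $1$-forms on
$Z$ into first order deformations of $Z$ in $X$.

Bandiera and Manetti proved in \cite[Theorem~6.8]{BM} that all these first order deformations extend
to coisotropic deformations over $\Spec\C[[t]]$, provided that the Hodge to de Rham spectral sequence
of $Z$ degenerates at $E_1$. Their result generalizes the unobstructedness of compact K\"ahler
Lagrangian submanifolds \cite{mclean,voisin}; see \cite{ran} for a logarithmic version of the latter.
Their proof first finds, by Hinich's descent theorem \cite{hinich}, a differential graded Lie algebra
(DGLA) $K$ governing coisotropic deformations. It then maps to $K$ a second DGLA, built from the
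Koszul bracket, and shows that this one is homotopy abelian by means of the $L_\infty$ formality
criterion of \cite{FMpoisson}.

The aim of this paper is to prove the theorem using only the Poincar\'e lemma, the
Baker-Campbell-Hausdorff formula and \v{C}ech cohomology in degree one. We move $Z$ locally by formal
Hamiltonian flows. Two such motions agree as soon as the difference of their Hamiltonians, taken in the
Baker-Campbell-Hausdorff group, is locally constant on $Z$. At each order in $t$ the error is a
$1$-cocycle of \emph{functions} on $Z$, rather than of normal vector fields. If
$H^1(Z,\C)\to H^1(Z,\Oh_Z)$ is surjective, this cocycle is the sum of a coboundary and of a cocycle of
constants. The coboundary is absorbed in the Hamiltonians, and the constants move nothing. The complete
argument is in Sections~\ref{sec.review} and~\ref{sec.coisotropic}.

Its ingredients have been used before in related problems. J\"order and Kebekus \cite{JK} deform
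embeddings order by order with local time-dependent flows, in particular Hamiltonian ones, assuming
that the first cohomology group of an obstruction sheaf vanishes. Solving for Hamiltonians instead of
vector fields is the method of Hitchin \cite{hitchin} for deformations of the ambient manifold, and he
traces it back to Bogomolov. The extension of Hamiltonian vector fields by constants, and the
surjectivity of $H^i(X,\C)\to H^i(X,\Oh_X)$, are basic in the work of Kaledin-Verbitsky \cite{KV} and
Bezrukavnikov-Kaledin \cite{BK} on symplectic manifolds. What we add is the observation that this
method applies to cosets of the subgroup defined by the ideal of $Z$, and that nothing else is then
needed.

The last two sections treat the other two principal results of \cite{BM}, and are not used in the
proof just described. In Section~\ref{sec.poisson} the same induction, one degree higher, proves the
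analogous theorem for deformations of $(X,\pi)$. In Section~\ref{sec.dgla} we show directly that $K$
governs coisotropic deformations, by reading its Maurer-Cartan elements as ideals. We work with complex
manifolds, not necessarily compact or K\"ahler, which is the setting in which the three theorems are
stated. We do not discuss their algebraic variants, nor the homotopy abelianity of the auxiliary DGLAs
of \cite{BM}, which no longer appear.

\bigskip
\section{Review of formal Hamiltonian flows}
\label{sec.review}

Let $(X,\pi)$ be a holomorphic Poisson manifold, with bracket $\{\cdot,\cdot\}$, and let $Z\subset X$ be
a closed submanifold whose ideal sheaf $\sI$ satisfies $\{\sI,\sI\}\subset\sI$. Sections of
$\sN_{Z|X}$ are $\Oh_X$-linear maps $\sI\to\Oh_Z$, and the anchor map is the $\Oh_Z$-linear map such
that
\[\pi^{\#}(d(F|_Z))\colon\ y\mapsto\{F,y\}|_Z,\qquad F\in\Oh_X,\quad y\in\sI .\]
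For a local Artin $\C$-algebra $A$ with residue field $\C$ we denote by $\m_A$ the maximal ideal, and
we put $\sI_A=\sI\otimes A$.

\begin{definition}
The set $\Hilb^{co}_{Z|X}(A)$ of embedded coisotropic deformations of $Z$ over $A$ consists of the
ideal sheaves $\sJ\subset\Oh_X\otimes A$ which have $A$-flat quotient, reduce to $\sI$ modulo $\m_A$,
and satisfy $\{\sJ,\sJ\}\subset\sJ$. A deformation over $\Spec\C[[t]]$ is a compatible sequence of
deformations over the rings $\C[t]/(t^n)$.
\end{definition}

A normal vector field, locally represented by a vector field $\eta$ on $X$, corresponds to the first
order deformation $(1+t\eta)(\sI\otimes\C[t]/(t^2))$. The opposite sign convention only changes $t$
into $-t$.

For a complex Lie algebra $\mathfrak g$, the Baker-Campbell-Hausdorff product
\[a\bullet b=a+b+\tfrac12[a,b]+\cdots\]
makes $t\mathfrak g[[t]]$ a group, in which the inverse of $a$ is $-a$, and
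$e^{\ad(a\bullet b)}=e^{\ad a}e^{\ad b}$. We use it when $\mathfrak g$ is an algebra of holomorphic
functions, or of germs, with the Poisson bracket. Then $\ad a=\{a,\cdot\}$ is a derivation of both the
product and the bracket, so that $e^{\ad a}$ is a Poisson automorphism.

\begin{lemma}\label{lem.bch}
Let $a,b\in t\Oh_X[[t]]$ and $n\ge1$. Then:
\begin{enumerate}
\item $(a+c)\bullet b=a\bullet(b+c)=a\bullet b+c$ for $c\in t\C[[t]]$;
\item $(a+t^nh)\bullet(b+t^nk)\equiv a\bullet b+t^n(h+k)\pmod{t^{n+1}}$ for $h,k\in\Oh_X[[t]]$;
\item if $a|_Z\equiv b|_Z\equiv0\pmod{t^n}$, then $(a\bullet b)|_Z\equiv a|_Z+b|_Z\pmod{t^{n+1}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The series $a\bullet b-a-b$ consists of iterated brackets. A bracket with a constant entry vanishes,
and a bracket with one entry divisible by $t^n$ and another divisible by $t$ is divisible by
$t^{n+1}$. This proves the first two items. For the third, write $a=a'+t^nh$ and $b=b'+t^nk$ with
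$a',b'\in t\sI[[t]]$. Since $Z$ is coisotropic we have $a'\bullet b'\in t\sI[[t]]$, and the second item
applies.
\end{proof}

\begin{remark}\label{rem.degeneration}
Suppose that the spectral sequence $E_1^{p,q}=H^q(Y,\Omega_Y^p)\Rightarrow H^{p+q}(Y,\C)$ of a complex
manifold $Y$ degenerates at $E_1$. Then global holomorphic forms on $Y$ are closed, because $d_1=0$,
and the maps $H^q(Y,\C)\to H^q(Y,\Oh_Y)$ are surjective, because $E_\infty^{0,q}=E_1^{0,q}$. These are
the only consequences of degeneration that we need.
\end{remark}

\bigskip
\section{Coisotropic deformations induced by closed forms}
\label{sec.coisotropic}

\begin{theorem}\label{thm.main}
Let $Z$ be a coisotropic submanifold of a holomorphic Poisson manifold $(X,\pi)$, and assume that
$H^1(Z,\C)\to H^1(Z,\Oh_Z)$ is surjective. Then, for every closed form $\omega\in H^0(Z,\Omega^1_Z)$,
there is an embedded coisotropic deformation of $Z$ over $\Spec\C[[t]]$ with first order term
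$\pi^{\#}(\omega)$.

In particular, this holds for every $\omega\in H^0(Z,\Omega^1_Z)$ when the Hodge to de Rham spectral
sequence of $Z$ degenerates at $E_1$.
\end{theorem}

\begin{proof}
Cover $Z$ by coordinate polydiscs $U_i\subset X$ in which $V_i=U_i\cap Z$ is a coordinate subpolydisc.
Every holomorphic function on $V_i$ extends to $U_i$. Since $H^1(V_i,\C)=H^1(V_i,\Oh_Z)=0$, the
covering $\{V_i\}$ computes both $H^1(Z,\C)$ and $H^1(Z,\Oh_Z)$. By the assumption, every \v{C}ech
cocycle $r_{ij}\in\Oh_Z(V_{ij})$ can therefore be written as
\begin{equation}\label{eq.split}
r_{ij}=b_{ij}+(h_i-h_j)|_Z,
\end{equation}
where $h_i\in\Oh_X(U_i)$ and $(b_{ij})$ is a cocycle of locally constant functions.

Let $\sR$ be the sheaf on $Z$ of germs of holomorphic functions of $X$, so that $\sR_z=\Oh_{X,z}$; it
contains the constant sheaf $\C_Z$. Given series $f_i\in t\Oh_X(U_i)[[t]]$ and an additive cocycle
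$c_{ij}\in t\C_Z(V_{ij})[[t]]$, put
\[a_{ij}=\bigl((-f_i)\bullet f_j\bigr)-c_{ij}\ \in\ t\sR(V_{ij})[[t]].\]
By Lemma~\ref{lem.bch}(1), on triple intersections we have
\begin{equation}\label{eq.cocycle}
a_{ij}\bullet a_{jk}=a_{ik}.
\end{equation}
We shall choose $f_i$ and $c_{ij}$ so that $a_{ij}|_Z=0$.

By the Poincar\'e lemma there are $F_i\in\Oh_X(U_i)$ with $d(F_i|_Z)=\omega$ on $V_i$. Start with
$f_i=tF_i$ and $c_{ij}=t(F_j-F_i)|_Z$. Then $a_{ij}|_Z\equiv0\pmod{t^2}$.

Suppose that $a_{ij}|_Z\equiv t^nr_{ij}\pmod{t^{n+1}}$ for some $n\ge2$ and $r_{ij}\in\Oh_Z(V_{ij})$. By
\eqref{eq.cocycle} and Lemma~\ref{lem.bch}(3) we have $r_{ij}+r_{jk}=r_{ik}$. Write $r_{ij}$ as in
\eqref{eq.split} and replace
\[f_i\ \text{ by }\ f_i+t^nh_i,\qquad c_{ij}\ \text{ by }\ c_{ij}+t^nb_{ij}.\]
By Lemma~\ref{lem.bch}(2) this adds $t^n(h_j-h_i-b_{ij})$ to $a_{ij}$ modulo $t^{n+1}$, so that now
$a_{ij}|_Z\equiv0\pmod{t^{n+1}}$. In the $t$-adic limit we obtain $a_{ij}|_Z=0$, and still
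$f_i\equiv tF_i\pmod{t^2}$.

For $A=\C[t]/(t^n)$ consider the ideals
\[\sJ_i=e^{\ad f_i}(\sI_A)\subset\Oh_{U_i}\otimes A.\]
They are coisotropic deformations of $V_i$, being images of the trivial one under Poisson automorphisms
which are the identity modulo $t$. At the points of $V_{ij}$ the automorphism
$e^{-\ad f_i}e^{\ad f_j}=e^{\ad a_{ij}}$ preserves $\sI_A$, because $a_{ij}$ has coefficients in $\sI$;
hence $\sJ_i=\sJ_j$ there. Outside $Z$ every $\sJ_i$ is the unit ideal. Thus the $\sJ_i$ and the unit
ideal of $X\setminus Z$ glue to an element of $\Hilb^{co}_{Z|X}(A)$, compatibly for all $n$. Its first
order term is $y\mapsto\{F_i,y\}|_Z$, which is $\pi^{\#}(\omega)$.

The last assertion follows from Remark~\ref{rem.degeneration}.
\end{proof}

The last assertion of Theorem~\ref{thm.main} is \cite[Theorem~6.8]{BM}. For compact $Z$, the usual
passage from formal to convergent families gives the following statement, which contains
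\cite[Corollary~6.10]{BM}.

\begin{corollary}
Let $Z$ be a compact coisotropic submanifold such that $H^1(Z,\C)\to H^1(Z,\Oh_Z)$ is surjective.
\begin{enumerate}
\item For every closed $\omega\in H^0(Z,\Omega_Z^1)$, the normal field $\pi^{\#}(\omega)$ is tangent to
a holomorphic family of coisotropic submanifolds over a disc.
\item If every element of $H^0(Z,\sN_{Z|X})$ is of this form, then the Douady space of $X$ is smooth at
$Z$ and all small deformations of $Z$ in $X$ are coisotropic.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $D$ be the germ at $Z$ of the Douady space \cite{douady}, embedded in its tangent space
$T=H^0(Z,\sN_{Z|X})$. Near each point of $Z$ the universal family is a product over $D$. The brackets of
local generators of its ideal restrict on it to power series in the fiber coordinates, with
coefficients in $\Oh_{D,0}$. All these coefficients define a subgerm $D^{co}\subset D$, which classifies
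the coisotropic deformations.

Theorem~\ref{thm.main} gives a formal arc in $D^{co}$ tangent to $\pi^{\#}(\omega)$. A formal solution of
a system of analytic equations can be approximated to any order by a convergent one \cite{artin}, and
the first item follows. In the situation of the second item, every vector of $T$ is tangent to an arc in
$D^{co}$. The lowest order homogeneous part of a nonzero equation of $D^{co}$ would then vanish on all
of $T$, which is impossible. Hence $D^{co}=D=(T,0)$.
\end{proof}

\bigskip
\section{Poisson deformations induced by closed forms}
\label{sec.poisson}

By the Poincar\'e lemma, the hypercohomology group $\HH^2(X,\Omega_X^{\ge1})$, where $\Omega^p_X$ is in
degree $p$, equals $H^1(X,d\Oh_X)$. A class $\omega$ in this group is thus represented by a \v{C}ech
cocycle $(dF_{ij})$. Its image $\pi^{\#}(\omega)$ is the first order deformation of $(X,\pi)$ obtained
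by gluing trivial deformations with the Poisson automorphisms $1+t\{F_{ij},\cdot\}$.

\begin{theorem}\label{thm.poisson}
Let $(X,\pi)$ be a holomorphic Poisson manifold such that $H^2(X,\C)\to H^2(X,\Oh_X)$ is surjective.
Then, for every $\omega\in\HH^2(X,\Omega_X^{\ge1})$, there is a deformation of $(X,\pi)$ over
$\Spec\C[[t]]$ with first order term $\pi^{\#}(\omega)$.
\end{theorem}

\begin{proof}
Choose a covering $\{U_i\}$ of $X$ whose nonempty finite intersections are Stein and contractible.
Sufficiently small geodesic balls of a Hermitian metric will do, since they are strongly convex and
strictly pseudoconvex. This covering computes the cohomology of $\C$, $\Oh_X$ and $d\Oh_X=\Oh_X/\C$. We
write $\delta$ for the \v{C}ech differential.

Given $f_{ij}\in t\Oh_X(U_{ij})[[t]]$ and a $2$-cocycle $c_{ijk}\in t\C[[t]]$, put
\[a_{ijk}=(f_{ij}\bullet f_{jk})-f_{ik}-c_{ijk}.\]
Represent $\omega$ by $(dF_{ij})$ and start with $f=tF$, $c=t\,\delta F$, so that
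$a\equiv0\pmod{t^2}$. Suppose that $a\equiv t^nr\pmod{t^{n+1}}$, with $n\ge2$ and $r$ a cochain of
$\Oh_X$. By the first two items of Lemma~\ref{lem.bch} we have, modulo $t^{n+1}$,
\begin{align*}
(f_{ij}\bullet f_{jk})\bullet f_{kl}&\equiv f_{il}+c_{ijk}+c_{ikl}+t^n(r_{ijk}+r_{ikl}),\\
f_{ij}\bullet(f_{jk}\bullet f_{kl})&\equiv f_{il}+c_{jkl}+c_{ijl}+t^n(r_{jkl}+r_{ijl}).
\end{align*}
Associativity and $\delta c=0$ give $\delta r=0$. By assumption $r=b-\delta h$, with $b$ a cocycle of
constants and $h$ a $1$-cochain of $\Oh_X$. Replacing $f$ by $f+t^nh$ and $c$ by $c+t^nb$ we obtain
$a\equiv0\pmod{t^{n+1}}$.

In the limit $a=0$, and so $e^{\ad f_{ij}}e^{\ad f_{jk}}=e^{\ad f_{ik}}$. These Poisson automorphisms
glue the trivial deformations of the $U_i$ to the required deformation.
\end{proof}

When the Hodge to de Rham spectral sequence of $X$ degenerates at $E_1$, the hypothesis holds by
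Remark~\ref{rem.degeneration}, and
$\HH^2(X,\Omega_X^{\ge1})\simeq H^0(X,\Omega^2_X)\oplus H^1(X,\Omega^1_X)$. We thus recover
\cite[Theorem~6.9]{BM}. The proof is a \v{C}ech counterpart of the induction in \cite{hitchin}. The
surjectivity hypothesis already appears, for compact $X$, in \cite[Theorem~5.3]{FMpoisson}; for another
approach see \cite{gualtieri}.

\bigskip
\section{Relation with the homotopy fiber}
\label{sec.dgla}

We first recall the DGLA of \cite[Section~5]{BM}. Let $\sM=\bigwedge^{\ge1}\Theta_X[1]$, with the
Schouten-Nijenhuis bracket and the differential $[\pi,\cdot]$, and let $\sL$ be the kernel of
$\sM\to\bigwedge^{\ge1}\sN_{Z|X}[1]$. Viewed as multiderivations of $\Oh_X$, the sections of $\sL$ are
those which send $\sI\times\cdots\times\sI$ into $\sI$. The bracket of two multiderivations is a signed
sum of insertions of one into the other, and $\pi\in\sL^1$; hence $\sL$ is a sheaf of sub DGLAs. For
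$U\subset X$ open, put
\[\sP(U)=\{x\in\C[s,ds]\otimes\sM(U)\mid x|_{s=0}=0\},\qquad \sK(U)=\ev^{-1}(\sL(U)),\]
where $\ev\colon\sP\to\sM$ is evaluation at $s=1$. Thus $\sK$ is the homotopy fiber of
$\sL\subset\sM$.

Fix a Stein covering $\sU=\{U_i\}$ of $X$, and write $U_\alpha=U_{i_0}\cap\cdots\cap U_{i_n}$ for
$\alpha=(i_0,\ldots,i_n)$. Let $\Omega_n$ be the algebra of polynomial forms on the simplex $\Delta^n$.
The totalization $\Tot(\sF)$ of a presheaf of complexes consists of the sequences
\[(x_\alpha)\in\Omega_n\otimes\prod_{\alpha=(i_0,\ldots,i_n)}\sF(U_\alpha),\qquad n\ge0,\]
such that the pull-back of $x_\alpha$ to the $k$-th face of $\Delta^n$ is the restriction to $U_\alpha$
of $x_{(i_0,\ldots,\widehat{i_k},\ldots,i_n)}$. We use the elementary fact that compatible polynomial
forms on the faces of a simplex extend to the simplex \cite[Proposition~1.1]{BG}. It implies that a
morphism which is surjective on every $U_\alpha$ is surjective on totalizations: lift the components by
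induction on $n$, and correct each lift by an extension of its error on the faces, which has values in
the kernel.

Denote by $M,L,P,K$ the totalizations of $\sM,\sL,\sP,\sK$. They are DGLAs in nonnegative degrees, and
$K=\ev^{-1}(L)\subset P$. The complex $P$ is contractible, by integration in $s$, and
$\ev\colon P\to M$ is surjective, having the linear section $x\mapsto sx$.

The Deligne groupoid $\Del_K(A)$ is the groupoid of the gauge action
\[e^a\ast x=x+\sum_{n\ge0}\frac{(\ad a)^n}{(n+1)!}([a,x]-da)\]
of $\exp(K^0\otimes\m_A)$ on the solutions $x\in K^1\otimes\m_A$ of the Maurer-Cartan equation
$dx+\frac12[x,x]=0$. Put
\[G=\exp(M^0\otimes\m_A),\qquad H=\exp(L^0\otimes\m_A),\qquad
S=\{g\in G\mid g\ast0\in L^1\otimes\m_A\}.\]
The next lemma is well known, cf.\ \cite{FMcone,GM,manetti}; we include its proof. In inductions on the
length of $A$, we denote by $\epsilon$ a nonzero element of $\m_A$ with $\epsilon\m_A=0$.

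\begin{lemma}\label{lem.cosets}
The groupoid $\Del_K(A)$ is naturally equivalent to the set $H\backslash S$.
\end{lemma}

\begin{proof}
Every Maurer-Cartan element $x$ of $P\otimes\m_A$ equals $p\ast0$ for a unique
$p\in\exp(P^0\otimes\m_A)$. Indeed, by induction there is $a$, unique modulo $\epsilon$, such that
$x=e^a\ast0+\epsilon y$ with $y\in P^1$. The Maurer-Cartan equation gives $dy=0$. We have
$e^{a+\epsilon b}\ast0=e^a\ast0-\epsilon\,db$, and exactly one $b\in P^0$ satisfies $db=-y$, since $P$
is acyclic and has no negative degrees.

The element $p\ast0$ lies in $K\otimes\m_A$ if and only if $\ev(p)\in S$. The gauge group of $K$ is the
preimage of $H$ under the surjection $\ev\colon\exp(P^0\otimes\m_A)\to G$, and it acts on the elements
$p$ by left multiplication. This action is free, with set of orbits $H\backslash S$.
\end{proof}

An element $g=e^a\in G$ is a collection of automorphisms $g_\alpha(u)$ of $\Oh_{U_\alpha}\otimes A$,
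depending polynomially on $u\in\Delta^n$. Taking logarithms, we see that $g\in H$ if and only if all of
them preserve $\sI_A$.

\begin{lemma}\label{lem.ideals}
An element $g\in G$ belongs to $S$ if and only if there is $\sJ\in\Hilb^{co}_{Z|X}(A)$ such that
\begin{equation}\label{eq.straighten}
g_\alpha(u)(\sJ)=\sI_A\quad\text{on }U_\alpha,\qquad\text{for all $\alpha$ and $u$}.
\end{equation}
\end{lemma}

\begin{proof}
The differential of $a\in M^0\otimes\m_A$ is $[\pi,a]+d_ua$, where $d_u$ is the de Rham differential of
the simplex. For $g=e^a$, the formula for the gauge action therefore reads
\[g\ast0=(e^{\ad a}\pi-\pi)-(d_ug)g^{-1}.\]
The two summands have form degrees $0$ and $1$, so $g\in S$ if and only if both have coefficients in
$\sL\otimes\m_A$. Put $\sJ_\alpha(u)=g_\alpha(u)^{-1}(\sI_A)$.

The bivector $e^{\ad a}\pi$ defines the bracket $g\{g^{-1}\cdot,g^{-1}\cdot\}$. Hence the condition on
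the first summand says that every $\sJ_\alpha(u)$ is closed under $\{\cdot,\cdot\}$.

The condition on the second summand says that $\sJ_\alpha(u)$ is independent of $u$. To see this, fix a
vertex $u_0$ and write $g_\alpha(u)g_\alpha(u_0)^{-1}=e^{b(u)}$, with $b(u_0)=0$. Independence of $u$
means that $b$ has coefficients in $\sL^0\otimes\m_A$, and then so does
\[(d_ug_\alpha)g_\alpha^{-1}=d_ub+\tfrac12[b,d_ub]+\cdots.\]
Conversely, suppose that this form has coefficients in $\sL^0\otimes\m_A$. If $b$ has the same property
modulo $\m_A^k$, then the brackets on the right have it modulo $\m_A^{k+1}$. Hence so does $d_ub$, and
so does $b$, because $b(u_0)=0$. We conclude by induction on $k$.

Finally, ideals $\sJ_\alpha(u)$ which are independent of $u$ are the restrictions of a single ideal
sheaf on $X$, by the compatibility of $g$ with the faces.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.7]{BM}}]\label{thm.dgla}
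For every Stein covering $\sU$ of $X$ there is an equivalence
$\Del_K(A)\simeq\Hilb^{co}_{Z|X}(A)$, natural in $A$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem.ideals} gives a natural map $S\to\Hilb^{co}_{Z|X}(A)$. Two elements $g,g'$ have the same
image if and only if $g'g^{-1}$ preserves $\sI_A$, that is, $g'g^{-1}\in H$. By Lemma~\ref{lem.cosets},
it remains to find, for every $\sJ\in\Hilb^{co}_{Z|X}(A)$, an element $g\in G$ satisfying
\eqref{eq.straighten}.

By induction on the length of $A$, choose $g\in G$ satisfying \eqref{eq.straighten} modulo $\epsilon$.
For $y\in\sJ$ we can then write
\[g_\alpha(u)(y)|_Z=\epsilon\,\nu_\alpha(u)(y),\qquad \nu_\alpha(u)(y)\in\Oh_Z .\]
Since $\epsilon\m_A=0$, the map $\nu_\alpha(u)$ is $\Oh_X$-linear and vanishes on $\m_A\sJ$. By flatness
$\sJ/\m_A\sJ=\sI$, so $\nu_\alpha(u)$ is a normal vector field. It is polynomial in $u$, of degree at
most that of $g_\alpha$, and it is compatible with the faces. Thus $\nu\in\Tot(\sN_{Z|X})^0$.

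By Cartan's Theorem~B, the map $\Theta_X\to\sN_{Z|X}$ is surjective on sections over every $U_\alpha$.
Therefore $\nu$ lifts to some $\eta\in M^0$. The element $g'=e^{-\epsilon\eta}g$ satisfies
$g'_\alpha(u)(\sJ)\subset\sI_A$. This inclusion is an equality, because it is surjective modulo the
nilpotent ideal $\m_A$.
\end{proof}

\begin{remark}
The cohomology of $K$ is read from the exact sequence
\[0\to K\to P\to\Tot({\textstyle\bigwedge^{\ge1}}\sN_{Z|X}[1])\to0 .\]
The complex $P$ is acyclic, and the totalization of a bounded complex of coherent sheaves on a Stein
covering computes its hypercohomology. Hence $H^i(K)\simeq\HH^i(Z,\bigwedge^{\ge1}\sN_{Z|X})$, with
$\bigwedge^p\sN_{Z|X}$ in degree $p$, as in \cite{BM}.
\end{remark}

\end{document}
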